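\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\alph*)}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Rigid first countable convex sets]{First countable compact convex
sets whose only homeomorphism is the identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46A55, 46B50, 54D30, 57N17}
\keywords{Keller's theorem, weakly compact convex set, homogeneous space,
rigid space, fibre order, Helly space}

\begin{document}

\begin{abstract}
By Keller's theorem, infinite dimensional metrizable compact convex sets
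are topologically homogeneous. We show that metrizability cannot be
weakened to first countability. We construct a first countable weakly
compact convex subset $K$ of $\ell_2(\omega_1)$ whose only homeomorphism
is the identity. Moreover, the homeomorphisms of any power of $K$ are
just the permutations of the coordinates, and $K\times Z$ is not
homogeneous for any compact space $Z$.

Separability does not restore Keller's theorem either: the Helly space
has an infinite dimensional, first countable, continuous affine image
whose only homeomorphism is the identity.
\end{abstract}

\maketitle

\section{Introduction}

Compact spaces are non-empty and Hausdorff, and a compact convex set is
always a subset of a real Hausdorff locally convex space. By a
homeomorphism of $X$ we mean a homeomorphism of $X$ onto itself. The
space $X$ is \emph{homogeneous} if its homeomorphisms act transitively,
and \emph{rigid} if the identity is its only homeomorphism.

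Keller \cite{Ke} proved in 1931 that every infinite dimensional compact
convex subset of $\ell_2$ is homeomorphic to the Hilbert cube, and that
the Hilbert cube is homogeneous. The result covers all infinite
dimensional metrizable compact convex sets (see \cite{Kl}). Thus the
topology of such a set does not even distinguish extreme points from the
other points.

Without metrizability there is an obvious obstruction. In the unit ball
of a non-separable Hilbert space, with the weak topology, the
$G_\delta$-points are exactly the points of norm one. Every weakly
compact subset of a Banach space has a $G_\delta$-point (see \cite{Li}),
so it can be homogeneous only if it is first countable. First
countability does not force metrizability: non-metrizable first
countable weakly compact convex sets go back to Corson and Lindenstrauss
\cite{CL,Li}. Outside the weakly compact setting, the standard example
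is the Helly space of all non-decreasing functions $[0,1]\to[0,1]$. Nor
does homogeneity force a weakly compact set to be metrizable, as van
Mill \cite{vM} showed by a non-convex example. This leaves the
following.

\begin{problem}
Is every infinite dimensional first countable compact convex set
homogeneous? Is this true at least for weakly compact sets in Hilbert
space, or for separable sets?
\end{problem}

We have not traced the problem to a printed source, and we know of no
earlier answer. The closest work is that of Avil\'es and Kalenda
\cite{AK}, who combined Shchepin's spectral theorem \cite{Sh} with an
order on the fibres of a map in order to distinguish non-metrizable
compact convex sets from each other. Avil\'es \cite{Av1} used this order
to produce $2^\kappa$ non-homeomorphic weakly compact convex subsets of
$\ell_2(\kappa)$ for uncountable $\kappa$. Results in the positive
direction are in \cite{Ka,Av2}. We use the same order to distinguish the
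points of a single set, and obtain a negative answer in a strong form.

\begin{thm}\label{thm:A}
There is an infinite dimensional weakly compact convex set
$K\subset\ell_2(\omega_1)$ which, in the weak topology, is first
countable and has the following properties:
\begin{enumerate}
\item $K$ is rigid;
\item for every set $\Lambda$, each homeomorphism of $K^\Lambda$ is a
permutation of the coordinates;
\item there is no compact space $Z$ for which $K\times Z$ is homogeneous.
\end{enumerate}
\end{thm}

Part (b) is a convex counterpart of the factorwise rigidity of products
of Menger curves \cite{KKT}. To put (c) in context, recall that every
zero-dimensional first countable compact space has a homogeneous
countable power \cite{DP}, and that every space becomes homogeneous
after multiplication by a suitable, in general non-compact, space
\cite{Us}. Motorov showed that the closed $\sin(1/x)$-curve is not even
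a retract of a homogeneous compact space (see \cite{AvM}). That example
depends on the way its path components lie, whereas $K$ is contractible
and locally contractible.

The set in Theorem~\ref{thm:A} is not separable, since separable weakly
compact sets are metrizable. The separable case needs another
construction.

\begin{thm}\label{thm:B}
There is an infinite dimensional, separable, first countable compact
convex set which is rigid. It is a continuous affine image of the Helly
space.
\end{thm}

In particular, neither set is homeomorphic to a space of the form
$Y\times[0,1]$; compare \cite{Ka}. Both theorems are proved in ZFC.

Section~\ref{sec:order} contains the general tools. The main one is a
condition which forces an ordered copy of a certain polytope to lie in
one factor of a product. In Section~\ref{sec:hilbert} we build a convex
set in which the shapes of such polytopes record the coordinates of a
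point, and we prove Theorem~\ref{thm:A}. Theorem~\ref{thm:B} is proved
in Section~\ref{sec:helly}.

We write $\N=\{1,2,\dots\}$ and $\Gamma=\omega_1$. Unit vectors are
denoted by $e_j$. Products of ordered sets, including $\R^3$, carry the
coordinatewise order.

\section{A condition which keeps a polytope inside one factor of a
product}\label{sec:order}

We need only the following elementary case of the spectral theorem
\cite{Sh}.

\begin{lem}\label{lem:factor}
Let $h$ be a homeomorphism of a compact set $X\subset\R^D$, and let a
countable set $C(d)\subset D$ be given for each $d\in D$. Then every
countable subset of $D$ is contained in a countable set $N\subset D$
such that $C(d)\subset N$ for all $d\in N$, and
\begin{equation}\label{eq:factor}
 u|_N=v|_N\iff h(u)|_N=h(v)|_N\qquad(u,v\in X).
\end{equation}
\end{lem}

\begin{proof}
By the Stone--Weierstrass theorem, a continuous real function on $X$
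depends on countably many coordinates. Enlarge $C(d)$ so that the $d$-th
coordinates of $h$ and $h^{-1}$ depend only on the coordinates in
$C(d)$. Then close the given set under $d\mapsto C(d)$.
\end{proof}

\begin{rem}\label{rem:first}
Suppose that a compact space $X$ admits a continuous map into a
metrizable space with metrizable fibres. Each point is a $G_\delta$ in
its fibre, and each fibre is a $G_\delta$ in $X$. Hence $X$ is first
countable.
\end{rem}

The next definition is due to Avil\'es and Kalenda \cite{AK}.

\begin{defn}
Let $\pi$ be a continuous map defined on a compact space $X$. For
$u,v\in X$, write $u\preceq v$ if $\pi(u)=\pi(v)$ and, for every
neighbourhood $U$ of $u$, the set $\pi^{-1}(\pi(U))$ is a neighbourhood
of $v$. This is the \emph{fibre order} of $\pi$.
\end{defn}

The relation $\preceq$ is reflexive and transitive. It depends only on
the topology of $X$ and the partition into fibres. Hence a homeomorphism
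which permutes the fibres is an automorphism of $\preceq$. By testing on
rectangular neighbourhoods, one sees that the fibre order of a product
of two maps is the product of their fibre orders.

For $\theta\in[5,6]$ and $b\in[3,4]$, put
\begin{equation}\label{eq:A}
 A(\theta,b):=\{a\in[0,\infty)^3:\ a_1+a_2+a_3\le1,\ \
 a_1+2a_2+\theta a_3\le b\}.
\end{equation}
This is a simplex with the vertex $e_3$ cut off, and both inequalities
define facets. The two corresponding planes meet in a line with
direction
\begin{equation}\label{eq:edge}
 (\theta-2,\ 1-\theta,\ 1),
\end{equation}
so no coordinate is constant on this line. The non-zero vertices on the
axes are $v_1=e_1$, $v_2=e_2$ and $v_3=(b/\theta)e_3$. By the first
inequality, no two of them have a common upper bound in $A(\theta,b)$.

\begin{defn}
Let $A=A(\theta,b)$ and let $O$ be a partially ordered set. A
\emph{layer} in $O$ is an order embedding $\iota\colon A\to O$ such that
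\begin{enumerate}[label=\textup{(L\arabic*)}]
\item every element of $O$ between two elements of $\iota(A)$ belongs to
$\iota(A)$;
\item every finite subset of $\iota(A)$ with an upper bound in $O$ has
an upper bound in $\iota(A)$;
\item every totally ordered interval $[u,v]$ of $O$ which contains two
distinct points of $\iota(A)$ is contained in $\iota(A)$.
\end{enumerate}
\end{defn}

The argument below is in the spirit of Hashimoto's refinement theorem
for products of ordered sets \cite{Ha}.

\begin{prop}\label{prop:split}
Let $O_1$ and $O_2$ be partially ordered sets. A map
$\iota=(\iota_1,\iota_2)\colon A\to O_1\times O_2$ is a layer if and
only if one of $\iota_1,\iota_2$ is a layer and the other is constant.
\end{prop}

\begin{proof}
An interval of $O_1\times O_2$ is a product of two intervals. If it is
totally ordered, then one of these is a singleton. It follows from the
definition that, when one component of $\iota$ is constant, $\iota$ is a
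layer exactly when the other component is. So it suffices to show that a
layer $\iota$ has a constant component. Put
\[
 A_1:=\{a\in A:\iota_2(a)=\iota_2(0)\},\qquad
 A_2:=\{a\in A:\iota_1(a)=\iota_1(0)\}.
\]
These sets are closed downwards, and $A_1\cap A_2=\{0\}$. By (L1), for
each $a\in A$ there are $a'\in A_1$ and $a''\in A_2$, both below $a$,
such that
\[
 \iota(a')=(\iota_1(a),\iota_2(0)),\qquad
 \iota(a'')=(\iota_1(0),\iota_2(a)).
\]
If $a=v_k$, then $a'$ and $a''$ are comparable. The smaller one lies in
$A_1\cap A_2$ and is therefore $0$. Hence $v_k\in A_1\cup A_2$.

If $v_k\in A_1$ and $v_l\in A_2$, then $(\iota_1(v_k),\iota_2(v_l))$ is
an upper bound of $\iota(v_k)$ and $\iota(v_l)$, contrary to (L2). Thus
we may assume that $v_1,v_2,v_3\in A_1$. Every non-zero element of $A$
then dominates a non-zero element of $A_1$, so $A_2=\{0\}$. Consequently
$a''=0$ for every $a$, that is, $\iota_2$ is constant.
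\end{proof}

The last tool is a classical fact about three families of parallel
lines. It amounts to Cauchy's functional equation (see \cite{Ac}).

\begin{lem}\label{lem:web}
Let $U$ be a connected open subset of a plane, and let $\Phi$ be a
continuous injection of $U$ into a locally convex space. Let
$\xi_1,\xi_2,\xi_3$ be pairwise independent vectors parallel to the
plane, and let $\eta_1,\eta_2,\eta_3$ be pairwise independent vectors in
the target. Suppose that each point of $U$ has a neighbourhood in which
\[
 u'-u\in\R\xi_k\ \Longrightarrow\ \Phi(u')-\Phi(u)\in\R\eta_k
 \qquad(k=1,2,3).
\]
Then $\Phi$ is affine.
\end{lem}

\begin{proof}
Rescale so that $\xi_3=\xi_1+\xi_2$, and fix $u\in U$. Going around a
small parallelogram in the two possible ways, we get
\[
 \Phi(u+r\xi_1+s\xi_2)=\Phi(u)+\alpha(r)\eta_1+\beta(s)\eta_2
\]
for small $r,s$, where $\alpha,\beta$ are continuous and vanish at $0$.
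The case $r=s\ne0$ shows that $\eta_3$ is a linear combination of
$\eta_1$ and $\eta_2$. Both coefficients are non-zero, so we may rescale
to have $\eta_3=\eta_1+\eta_2$. The hypothesis for $k=3$ now gives
$\alpha(r+s)-\alpha(r)=\beta(s)$ for small $r,s$. Hence $\alpha=\beta$
is additive, and therefore linear, near $0$. Thus $\Phi$ is locally
affine, and $U$ is connected.
\end{proof}

\section{A weakly compact convex set which is not a factor of a
homogeneous compact space}\label{sec:hilbert}

Let $P$ be the set of Borel probability measures on $[0,1]$, with the
weak$^*$ topology. Put $J:=\Gamma\times\{1,2,3\}$, and call
$\{\gamma\}\times\{1,2,3\}$ the \emph{block} $\gamma$. We write points
of $P\times[0,1]^J$ as $x=(\mu,t)$, and set
$t_\gamma:=(t_{\gamma,1},t_{\gamma,2},t_{\gamma,3})$. By the
\emph{coordinates} of $x$ we mean the numbers $t_j$, $j\in J$, and
\[
 \psi_m(x):=\int_0^1\frac{r^m}{m}\,d\mu(r),\qquad m\in\N.
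\]
They embed $P\times[0,1]^J$ affinely in $[0,1]^{\N\sqcup J}$. A
\emph{test function} is a function of the form $c$ or $(c+\psi_1)/2$,
where $c$ is a coordinate. A test function takes values in $[0,1]$,
depends on at most one $t_j$, and is non-decreasing in that variable.

Choose distinct points $s_j\in[0,1]$, $j\in J$, and distinct numbers
$\theta_\gamma\in[5,6]$, $\gamma\in\Gamma$. To each $\gamma$ assign a
test function $F_\gamma$ and a number $n_\gamma\in\N$ so that
\begin{itemize}
\item $F_\gamma$ does not depend on $t_\gamma$;
\item every pair $(F,n)$, with $F$ a test function and $n\in\N$, is
assigned to uncountably many $\gamma$.
\end{itemize}
To do this, split $\Gamma$ into two uncountable parts. Let each part
list, uncountably often, all the pairs whose test function does not
depend on the blocks of that part.

Let $K$ be the set of all $x=(\mu,t)\in P\times[0,1]^J$ such that, for
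every $\gamma\in\Gamma$,
\begin{gather}
 t_{\gamma,k}\le n_\gamma\,\mu(\{s_{\gamma,k}\})\qquad(k=1,2,3),
 \label{eq:gate}\\
 t_\gamma\in A\bigl(\theta_\gamma,\,4-F_\gamma(x)\bigr).\label{eq:shape}
\end{gather}
Condition \eqref{eq:gate} will give first countability, while
\eqref{eq:shape} stores the value $F_\gamma(x)$ in the shape of a
polytope. Note that
\begin{equation}\label{eq:down}
 (\mu,t)\in K,\quad 0\le t'\le t\quad\Longrightarrow\quad(\mu,t')\in K.
\end{equation}
No coordinate is constant on $K$, because $K$ contains $P\times\{0\}$
and the points $(\delta_{s_j},e_j/2)$.

\begin{prop}\label{prop:K}
The set $K$ is an infinite dimensional first countable compact convex
set. It is affinely homeomorphic to a weakly compact subset of
$\ell_2(\omega_1)$.
\end{prop}

\begin{proof}
The functions $\mu\mapsto\mu(\{s\})$ are affine and upper
semicontinuous, and the test functions are affine and continuous. Hence
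$K$ is compact and convex. It is infinite dimensional since it contains
$P\times\{0\}$. A measure has countably many atoms, so by
\eqref{eq:gate} the projection $K\to P$ has metrizable fibres, and
Remark~\ref{rem:first} applies.

Finally, $\psi_m\le1/m$, and \eqref{eq:gate} gives
$\sum_{\gamma,k}t_{\gamma,k}/n_\gamma\le1$. Therefore
\[
 x\mapsto\bigl((\psi_m(x))_m,\ (t_{\gamma,k}/n_\gamma)_{\gamma,k}\bigr)
\]
is a bounded affine injection of $K$ into $\ell_2(\N\sqcup J)$. It is
continuous in each coordinate, hence weakly continuous.
\end{proof}

The central result of the paper is the following.

\begin{thm}\label{thm:core}
Let $Z$ be a compact space, let $h$ be a homeomorphism of $K\times Z$,
and let $p\colon K\times Z\to K$ be the projection. Then, for every
$z\in Z$, the map $x\mapsto ph(x,z)$ is either constant or the identity
of $K$.
\end{thm}

We first show that it implies Theorem~\ref{thm:A}.

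\begin{proof}[Proof of Theorem~\ref{thm:A}]
In view of Proposition~\ref{prop:K}, only (a)--(c) remain to be proved.

(a). Let $Z$ be a singleton in Theorem~\ref{thm:core}.

(b). Let $h$ be a homeomorphism of $K^\Lambda$, let $p_\alpha$ denote
the projections, and fix $\alpha\in\Lambda$. For $\beta\in\Lambda$,
write $K^\Lambda=K\times K^{\Lambda\setminus\{\beta\}}$. Apply
Theorem~\ref{thm:core} to $h$ followed by the transposition of $\alpha$
and $\beta$. We find that $p_\alpha h(\cdot,z)$ is constant or the
identity for each $z\in K^{\Lambda\setminus\{\beta\}}$. The two cases
define disjoint closed subsets of a connected space. So either
$p_\alpha h=p_\beta$, or $p_\alpha h$ does not depend on the $\beta$-th
variable. If the latter held for every $\beta$, then $p_\alpha h$ would
be constant on a dense set, which is impossible. Thus
$p_\alpha h=p_{\sigma(\alpha)}$ for some map
$\sigma\colon\Lambda\to\Lambda$, and $\sigma$ is bijective because $h$
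is.

(c). Fix $x_0\in K$. For a homeomorphism $h$ of $K\times Z$, put
$C_h:=\{u:ph(u)=x_0\}$. We claim that these non-empty closed sets have
the finite intersection property. Suppose that
$u\in C_{h_1}\cap\dots\cap C_{h_{m-1}}$, and write $h_m(u)=(x,z)$. For
$i<m$, the map $ph_ih_m^{-1}(\cdot,z)$ sends $x$ to $x_0$. It is
constant or the identity, so in either case it fixes $x_0$. Hence
$h_m^{-1}(x_0,z)\in C_{h_1}\cap\dots\cap C_{h_m}$, and the claim follows
by induction. By compactness, some point belongs to every $C_h$. Its
orbit is contained in $\{x_0\}\times Z$, so $K\times Z$ is not
homogeneous.
\end{proof}

The proof of Theorem~\ref{thm:core} rests on two lemmas. In both,
$M\subset\Gamma$ is a countable set, and $K$ carries the fibre order of
the map
\[
 \pi(\mu,t):=\bigl(\mu,(t_\gamma)_{\gamma\in M}\bigr).
\]

\begin{lem}\label{lem:order}
Let $x=(\mu,t)$ and $x'=(\mu,t')$ lie in the same fibre of $\pi$. Then
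$x\preceq x'$ if and only if $t\le t'$.
\end{lem}

\begin{proof}
Suppose that $t\le t'$. Define $R\colon K\to K$ by replacing the $j$-th
coordinate of a point by its minimum with $t_j$, for every $j$ outside
the blocks of $M$. This map is well defined by \eqref{eq:down}. It is
continuous, $\pi R=\pi$, and $R(x')=x$. If $U$ is a neighbourhood of
$x$, then $R^{-1}(U)$ is a neighbourhood of $x'$ contained in
$\pi^{-1}(\pi(U))$. Hence $x\preceq x'$.

Suppose now that $t_j>t'_j$ for some $j=(\gamma,k)$. Choose
$r_m\in[0,1]\setminus\{s_j\}$ with $\eps_m:=|r_m-s_j|\to0$. Let $\mu_m$
be obtained from $\mu$ by moving the mass
$\mu(\{s_j\})-t'_j/n_\gamma$ from $s_j$ to $r_m$, and put
\[
 x_m:=(\mu_m,(1-\eps_m)t').
\]
This point satisfies \eqref{eq:gate}. The integrands defining
$\psi_1,\psi_2,\dots$ are $1$-Lipschitz, so $F(x_m)\le F(x')+\eps_m$ for
every test function $F$. Therefore
\[
 (1-\eps_m)(4-F(x'))\le4-F(x')-3\eps_m\le4-F(x_m),
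\]
and $x_m$ satisfies \eqref{eq:shape} as well. Thus $x_m\in K$ and
$x_m\to x'$. Let $U$ be the neighbourhood of $x$ consisting of the
points whose $j$-th coordinate exceeds $t'_j$. By \eqref{eq:gate}, the
fibre of $x_m$ misses $U$. Hence $x\not\preceq x'$.
\end{proof}

In particular, $K$ is partially ordered. By \eqref{eq:down}, its
intervals are boxes. An interval is therefore totally ordered exactly
when its end points differ in at most one coordinate. For $a\in\R^3$ and
$\gamma\in\Gamma$, we write $a^\gamma:=\sum_{k=1}^3a_ke_{\gamma,k}$.

\begin{lem}\label{lem:layer}
Let $\gamma\in\Gamma$ and $b\in[3,4]$. Let
$\iota\colon A(\theta_\gamma,b)\to K$ be a layer, and put $x:=\iota(0)$.
Then $F_\gamma(x)=4-b$, and $\iota(a)=x+a^\gamma$ for every $a$.
\end{lem}

\begin{proof}
Write $A=A(\theta_\gamma,b)$ and $v_k=m_ke_k$.

\emph{Step 1: $\iota$ acts coordinatewise.}
By (L1), $\iota$ maps the chain $[0,v_k]$ onto the interval
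$[x,\iota(v_k)]$. Hence
\[
 \iota(re_k)=x+\varphi_k(r)e_{j_k}\qquad(0\le r\le m_k),
\]
where $j_k$ lies outside the blocks of $M$, and $\varphi_k$ is an
increasing homeomorphism of $[0,m_k]$ onto an interval starting at $0$.
The indices $j_1,j_2,j_3$ are distinct because $\iota$ is injective.

For $a\in A$, the point $x+\sum_k\varphi_k(a_k)e_{j_k}$ is the
coordinatewise maximum of the points $\iota(a_ke_k)$. It lies between
$x$ and $\iota(a)$, so it equals $\iota(a')$ for some $a'\le a$. Since
$a'\ge a_ke_k$ for all $k$, we have $a'=a$. Thus
\[
 \iota(a)=x+\sum_{k=1}^3\varphi_k(a_k)e_{j_k}.
\]

By (L3), every point of $K$ which differs from $x$ only at $j_k$ belongs
to $\iota(A)$. As $x$ is the least element of $\iota(A)$, its $j_k$-th
coordinate is $0$. Put
\[
 A':=\Bigl\{w\in[0,\infty)^3:\ x+\sum_kw_ke_{j_k}\in K\Bigr\}.
\]
If $w\in A'$, then the three points $x+w_ke_{j_k}$ lie in $\iota(A)$ and
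have an upper bound in $K$. By (L2) and (L1), their maximum lies in
$\iota(A)$. Consequently $\Phi(a):=(\varphi_k(a_k))_{k=1}^3$ defines an
order isomorphism of $A$ onto $A'$.

\emph{Step 2: the inequalities defining $A'$.}
Inside $[0,\infty)^3$, the set $A'$ is defined by inequalities
$\sum_kc_kw_k\le c_0$ with $c_k\ge0$. We discard those which involve no
variable. Those which involve only $w_k$ can be merged into one. Each of
the others comes from \eqref{eq:shape} for a block containing some
$j_k$, because a test function depends on at most one $t_j$. So finitely
many inequalities remain.

Call an inequality \emph{full} if $c_1,c_2,c_3>0$. A full inequality
comes from a block $\beta$ containing at least two of the $j_k$, and
there is at most one such block. If it contains only two of them, its
first inequality is not full. Hence there are at most two full
inequalities. If there are two, then $\{j_1,j_2,j_3\}$ is a block
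$\beta$, and they are the two inequalities of
$A(\theta_\beta,4-F_\beta(x))$, up to the order of the variables.

\emph{Step 3: each $\varphi_k$ is linear.}
Let $\Sigma$ be the set of points of $A$ with positive coordinates which
lie on one of the two planes in \eqref{eq:A}. Let $a\in\Sigma$. Then $a$
is maximal in $A$, so $\Phi(a)$ is maximal in $A'$, and one of the
inequalities of Step 2 is an equality at $\Phi(a)$. Any such inequality
is full. Indeed, suppose that $c_k=0<c_l$. We can decrease $a_k$ and
increase $a_l$ a little without leaving $A$, and the image of the new
point would violate the inequality.

Fix $k$ and $r\in(0,m_k)$. There are infinitely many $a\in\Sigma$ with
$a_k=r$. By \eqref{eq:edge}, at most one of them lies on both planes of
$A$. By \eqref{eq:edge} and Step 2, for at most one of them two full
inequalities are equalities at $\Phi(a)$. Choose any other such $a$. A
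small disc $U\subset\Sigma$ around $a$ then lies in one plane, and
$\Phi(U)$ lies in one plane. Both planes have normals with positive
entries, so in each of them the three coordinates are constant along
three pairwise independent directions. The map $\Phi$ respects these
directions, and Lemma~\ref{lem:web} shows that it is affine on $U$.
Hence $\varphi_k$ is affine near $r$. As $r$ was arbitrary,
$\varphi_k(r)=\lambda_kr$ for some $\lambda_k>0$.

\emph{Step 4: identification of the block.}
By Step 3, $A'$ has the two facets
\[
 \frac{w_1}{\lambda_1}+\frac{w_2}{\lambda_2}+\frac{w_3}{\lambda_3}=1,
 \qquad
 \frac{w_1}{\lambda_1}+\frac{2w_2}{\lambda_2}
 +\frac{\theta_\gamma w_3}{\lambda_3}=b.
\]
So there are two full inequalities, and they come from a block $\beta$
as in Step 2. Divide the second normal by the first, entry by entry. We
see that $(1,2,\theta_\gamma)$ is proportional to a permutation of
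either $(1,2,\theta_\beta)$ or $(1,1/2,1/\theta_\beta)$, according to
which facet corresponds to which inequality. In the last triple, the
ratio of the middle entry to the smallest is $\theta_\beta/2>2$, so this
case is excluded. Hence the permutation is trivial and
$\theta_\beta=\theta_\gamma$. That is, $\beta=\gamma$ and
$j_k=(\gamma,k)$. Comparing the first facets gives
$\lambda_1=\lambda_2=\lambda_3=1$, and comparing the second gives
$b=4-F_\gamma(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Fix a test function $F$, and put
\[
 C:=\bigl\{(x,z):\ F(ph(x,z))=F(x)\ \text{ or }\
 F(ph(\cdot,z))\text{ is constant}\bigr\}.
\]
This set is closed. The main task is to show that $C=K\times Z$.

Embed $Z$ in a cube and apply Lemma~\ref{lem:factor} to $K\times Z$. We
obtain a countable set $M\subset\Gamma$ and a continuous map $\rho$ on
$Z$ such that $h$ permutes the fibres of $\pi\times\rho$, and such that
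$F$ and all $F_\beta$, $\beta\in M$, factor through $\pi$. Then $C$ is a
union of fibres of $\pi\times\rho$. Give $Z$ the fibre order of $\rho$,
and let $\bar Z$ be the partially ordered set obtained by identifying
$z_1$ and $z_2$ whenever $z_1\preceq z_2\preceq z_1$. Write $\bar z$ for
the class of $z$. The map $h$ induces an order automorphism of
$K\times\bar Z$.

Let $(x,z)\in K\times Z$, and write $h(x,z)=(x',z')$ with
$x'=(\mu',t')$. Since $h(C)$ is a union of fibres, we may assume that
$t'_\beta=0$ for all $\beta\notin M$. For $n\ge3$, choose
$\gamma\notin M$ with $(F_\gamma,n_\gamma)=(F,n)$, and let $\nu_n$ be
the uniform probability on $\{s_{\gamma,1},s_{\gamma,2},s_{\gamma,3}\}$.
The points $(1-3/n)x'+(3/n)(\nu_n,0)$ of $K$ converge to $x'$. Since
$h(C)$ is closed, we may therefore also assume that, for some
$\gamma\notin M$,
\[
 F_\gamma=F\qquad\text{and}\qquad
 n_\gamma\,\mu'(\{s_{\gamma,k}\})\ge1\quad(k=1,2,3).
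\]

Put $b:=4-F(x')$ and $A:=A(\theta_\gamma,b)$. Then $x'+a^\gamma\in K$ if
and only if $a\in A$. Indeed, the conditions for the blocks of $M$ do
not involve the block $\gamma$, and all remaining blocks other than
$\gamma$ are zero. By Lemma~\ref{lem:order} and \eqref{eq:down}, the map
$a\mapsto x'+a^\gamma$ is a layer in $K$. Write
\[
 h^{-1}(x'+a^\gamma,z')=(x_a,z_a)\qquad(a\in A),
\]
so that $(x_0,z_0)=(x,z)$. By Proposition~\ref{prop:split},
$a\mapsto(x_a,\bar z_a)$ is a layer, and there are two cases.

If $a\mapsto x_a$ is a layer, then Lemma~\ref{lem:layer} gives
$F(x)=4-b=F(x')$. Hence $(x,z)\in C$.

Otherwise $x_a=x$ for all $a$, and $a\mapsto\bar z_a$ is a layer. Then
$a\mapsto(y,\bar z_a)$ is a layer for \emph{every} $y\in K$. Applying
$h$ and Proposition~\ref{prop:split}, we see that
\[
 \iota_y\colon A\to K,\qquad\iota_y(a):=ph(y,z_a),
\]
is constant or a layer. By Lemma~\ref{lem:layer}, the $(\gamma,1)$-th
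coordinate of $\iota_y(v_1)-\iota_y(0)$ is $0$ in the first case and $1$
in the second. This number depends continuously on $y$ and equals $1$ at
$y=x$. Since $K$ is connected, every $\iota_y$ is a layer.
Lemma~\ref{lem:layer} now gives $F(ph(y,z))=4-b$ for all $y\in K$, and
again $(x,z)\in C$.

Finally, fix $z\in Z$ and put $\varphi:=ph(\cdot,z)$. We have shown
that, for every test function $F$, either $F\circ\varphi=F$ or
$F\circ\varphi$ is constant. Let $c$ be a coordinate. Neither $c$ nor
$\psi_1$ is constant on $K$. If they satisfied different alternatives,
then $(c+\psi_1)/2$ would satisfy neither. So all coordinates satisfy
the same alternative, and $\varphi$ is the identity or constant.
\end{proof}

\section{A rigid affine image of the Helly space}\label{sec:helly}

Let $H$ be the Helly space, that is, the set of non-decreasing functions
$f\colon[0,1]\to[0,1]$ with the topology of pointwise convergence. It is
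a separable compact convex set (see \cite[Exercise~3.2.E]{En}).

Put $I:=\Gamma\times\N$. In this section the \emph{block} $\gamma$ is
$\{\gamma\}\times\N$. Choose distinct points $s_i\in(0,1)$, $i\in I$, so
that the points of each block are dense in $[0,1]$. Choose a family
$(\tau_i)_{i\in I}$ in $(0,1)$ which is algebraically independent over
$\Q$. For $i=(\gamma,n)$, let $d_i\in(\R^2)^\Gamma$ be the vector whose
only non-zero component is $2^{-n}(1,\tau_i)$, in the place $\gamma$.
Any two of these vectors are linearly independent, and three of them are
dependent only if they belong to the same block. Define
\[
 Tf:=\Bigl(\Bigl(\int_0^rf\Bigr)_{r\in\Q\cap[0,1]},\
 \sum_{i\in I}f(s_i)d_i\Bigr),\qquad L:=T(H),
\]
where the sum is taken in each component. We identify $d_i$ with
$(0,d_i)$.

The Riemann sums of the integrals, and the series in each component,
converge uniformly on $H$. Hence $T$ is continuous and affine, and $L$
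is an infinite dimensional separable compact convex set. The integrals
determine the one-sided limits of $f$, and so they determine $f$ off a
countable set. By Remark~\ref{rem:first}, $L$ is first countable.

\begin{defn}
An \emph{$i$-chord} is a pair $(Tf,Tg)$, where $f,g\in H$ agree off
$s_i$. Its \emph{length} is $|f(s_i)-g(s_i)|$. We denote the set of
$i$-chords by $R_i$.

A \emph{$\gamma$-staircase} is a step function $f\in H$ with $f(0)=0$
and $f(1)=1$ which has at least five jumps, all of them at points $s_i$
of the block $\gamma$.
\end{defn}

The length is well defined because $Tg-Tf=(g(s_i)-f(s_i))d_i$. It is at
most the jump of $f$ at $s_i$. The set $R_i$ is compact.

\begin{lem}\label{lem:dense}
Let $i$ belong to the block $\gamma$.
\begin{enumerate}
\item Let $S_i$ be the set of $i$-chords $(Tf,Tg)$ with $f(s_i)<g(s_i)$
and $f$ continuous off $s_i$. Then $S_i$ is convex, and the pairs in
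$S_i$ together with their reverses are dense in $R_i$.
\item The $i$-chords $(Tf,Tg)$ in which $f$ and $g$ are
$\gamma$-staircases are dense in $R_i$. In particular, the images of the
$\gamma$-staircases are dense in $L$.
\end{enumerate}
\end{lem}

\begin{proof}
Convexity is clear. Let $f,g\in H$ agree off $s_i$, with
$f(s_i)\le g(s_i)$. Since $T$ ignores the values at $0$ and $1$, we may
take them to be $0$ and $1$. Let $E\subset[0,1]$ be a finite set
containing $0$, $s_i$ and $1$. We can match $f$ and $g$ on $E$ by two
members of $H$ which agree off $s_i$ and have the one-sided limits
$f(s_i)$ and $g(s_i)$ there. For (a), interpolate linearly between
consecutive points of $E$. For (b), use one step between consecutive
points of $E$, placed at a point of the block $\gamma$. The strict
inequality in (a), and the five jumps in (b), are obtained by taking a
convex combination with a fixed pair of the required kind, with
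arbitrarily small weight on that pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
It remains to show that $L$ is rigid. Let $h$ be a homeomorphism of $L$.
By Lemma~\ref{lem:factor}, there is a countable set $M\subset\Gamma$
such that $h$ permutes the fibres of the map which retains the integrals
and the components in $M$. Put $I':=(\Gamma\setminus M)\times\N$. Let
$a_i$ denote the jump of $f$ at $s_i$; it depends only on the fibre of
$Tf$. The values of $f$ at its jumps can be chosen independently, so
this fibre is a translate of
\begin{equation}\label{eq:fibre}
 \Bigl\{\sum_{i\in I'}t_id_i:\ 0\le t_i\le a_i\Bigr\}.
\end{equation}

\emph{Step 1: $h$ permutes the sets $R_i$, $i\in I'$.}
By \eqref{eq:fibre}, a fibre is an arc exactly when $a_j>0$ for
precisely one $j\in I'$. In that case any two of its points form a
$j$-chord. If $(x,y)\in S_i$ with $i\in I'$, then the fibre of $x$ is an
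arc. Hence $(h(x),h(y))$ is a $j$-chord of positive length for some
$j\in I'$.

The non-zero vector $h(y)-h(x)$ depends continuously on $(x,y)$, and
$S_i$ is connected. The block of $j$ is locally constant, hence
constant. The slope $\tau_j$ is then a continuous function with
countable range, so $j$ is constant. Call it $\sigma(i)$. By
Lemma~\ref{lem:dense}(a), $h\times h$ maps $R_i$ into $R_{\sigma(i)}$.
The same argument applies to $h^{-1}$, and different sets $R_j$ have
only diagonal pairs in common. Thus $\sigma$ is a permutation of $I'$.

\emph{Step 2: the fibre of a staircase.}
Let $\gamma\notin M$, and let $f$ be a $\gamma$-staircase with jumps
$a_i>0$ at $s_i$, $i\in G$. Then $\sum_{i\in G}a_i=1$, and the fibre $Q$
of $Tf$ is a polygon. Each point in its relative interior has a
representation \eqref{eq:fibre} with $0<t_i<a_i$ for all $i\in G$. Since
a linear surjection is open, such a point has a neighbourhood in $Q$ in
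which any two points differing by a multiple of $d_i$, $i\in G$, form an
$i$-chord. By Step 1 and Lemma~\ref{lem:web}, $h$ is affine on $Q$. Its
linear part $B$ is injective and maps $\R d_i$ onto $\R d_{\sigma(i)}$
for $i\in G$.

It follows that $\sigma(G)$ lies in one block. Moreover, for any four
indices in $G$, the cross-ratio of the $\tau_i$ equals that of the
$\tau_{\sigma(i)}$. A cross-ratio is a rational function which depends
on each of its four variables. By algebraic independence, $\sigma$ maps
every four-element subset of $G$ onto itself. As $|G|\ge5$, it fixes $G$
pointwise. So $B$ maps a plane onto itself and has at least three
eigendirections, whence $B=c\,\mathrm{Id}$ for a scalar $c$.

The fibre $Q$ contains an $i$-chord of length $a_i$ for each $i\in G$.
Hence the fibre $h(Q)$ contains an $i$-chord of length $|c|a_i$. The
jumps of a member of $H$ add up to at most $1$, so $|c|\le1$.

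\emph{Step 3: $h$ preserves lengths.}
Every $i\in I'$ occurs in a set $G$ as in Step 2, so $\sigma$ is the
identity. By Step 2, $h$ does not increase the length of an $i$-chord
formed by two staircases of the block of $i$. By
Lemma~\ref{lem:dense}(b), it does not increase the length of any
$i$-chord. The same holds for $h^{-1}$. Hence $h$ preserves the lengths
of all $i$-chords, $i\in I'$.

\emph{Step 4: conclusion.}
Let $f$ be as in Step 2, and write $h(Tf)=Tg$. By Step 3, the jump of
$g$ at $s_i$ is at least $a_i$ for each $i\in G$. These numbers add up
to $1$, so $g=f$ off $\{s_i:i\in G\}$. Thus $h(Tf)$ and $Tf$ can differ
only in the component $\gamma$. By Lemma~\ref{lem:dense}(b), the same is
true of $h(x)$ and $x$ for every $x\in L$. Applying this to two
different $\gamma\notin M$, we conclude that $h(x)=x$.
\end{proof}

\section{Questions}

The arguments above leave the following points open.

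\begin{enumerate}
\item Is there an infinite dimensional first countable Choquet simplex
which is rigid?

\item Is the set $K$ of Section~\ref{sec:hilbert} a retract of a
homogeneous compact space? The proof of Theorem~\ref{thm:core} depends
on the product structure through Proposition~\ref{prop:split}.

\item Is every separable first countable compact convex set a factor of
a homogeneous compact space? We do not know the answer for the set $L$
of Section~\ref{sec:helly}.
\end{enumerate}

\end{document}
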